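# Hydrodynamic optimal control as Gamma-limit of finite agent controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal control of $N$ deterministic agents which align their velocities, at a diverging rate, with the neighbours lying within a vanishing distance. For reciprocal interactions we determine the $\Gamma$-limit of the control problems in every dimension $d\ge2$ and on arbitrary time intervals, without any regularity assumption on the limit. It is a relaxed optimal control problem for the pressureless Euler system, in which the controller also chooses the dissipation. When the range is small compared with the relaxation time, the minimal costs converge, for every bounded approximation of Lipschitz monokinetic data, to the infimum of the cost over entropy solutions. For the non-reciprocal Motsch–Tadmor model, which has the same formal limit equations, the cost of the control disappears altogether.

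**Keywords:** finite agent optimal control, hydrodynamic limit, $\Gamma$-convergence, sticky particles, superposition principle

## 1. Introduction

In many models of collective motion an individual reacts quickly, and only to its close neighbours [8, 17, 20]. A large population of this kind is expected to behave like a fluid. We ask whether its optimal control can be computed from a fluid model. We consider agents $x_i=(q_i,p_i)\in\mathbb R^{2d}$, with empirical measure $\mu^N_t$, governed by

$$\dot q_i=p_i,\qquad \dot p_i=\sum_{j=1}^N w_{ij}(p_j-p_i)+F(x_i,\mu_t^N)+u_i. \tag{1.1}$$

Here $F$ is a continuous mean-field force and $u_i$ is the control. The alignment weights are the local-degree weights of consensus theory [21],

$$w_{ij}=\gamma\,\frac{a_{ij}}{\max(n_i,n_j)},\qquad a_{ij}=a\Big(\frac{|q_i-q_j|}{\varepsilon}\Big),\qquad n_i=\sum_{j=1}^N a_{ij}, \tag{1.2}$$

where $a$ is supported in $[0,1]$. The controller minimizes

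$$\mathcal E^N(\boldsymbol x,\boldsymbol u)=\int_0^T\frac1N\sum_{i=1}^N\big(L(x_i,\mu^N_t)+\psi(u_i)\big)\,dt. \tag{1.3}$$

The rate $\gamma=\gamma_N$ and the range $\varepsilon=\varepsilon_N$ lie in the inviscid hydrodynamic regime

$$\gamma\to\infty,\qquad \gamma\varepsilon^2\to0,\qquad N\gamma\varepsilon\to\infty. \tag{1.4}$$

The last condition is automatic if $N\varepsilon^d$ is bounded away from zero. The choice $\gamma=1/\varepsilon$ is the hyperbolic rescaling of a fixed microscopic model.

Formally, strong alignment leaves a single velocity $V(t,q)$ at each point. This leads to the pressureless Euler system

$$\partial_t\rho+\nabla\cdot(\rho V)=0,\qquad \partial_t(\rho V)+\nabla\cdot(\rho V\otimes V)=\rho(F+u). \tag{1.5}$$

The relaxation of (1.5) that we need is

$$\partial_t\mu+p\cdot\nabla_q\mu+\nabla_p\cdot\big((F+u)\mu\big)+\nabla_p^2:\sigma=0, \tag{1.6}$$

where $\sigma$ is an arbitrary finite measure with values in the positive semidefinite matrices. The cost of a solution, with control measure $\boldsymbol\nu=u\mu$, is

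$$\mathcal E(\mu,\boldsymbol\nu)=\int_0^T\!\!\int\big(L(x,\mu_t)+\psi(u(t,x))\big)\,d\mu_t\,dt. \tag{1.7}$$

With the assumptions of Section 3 on $a,F,L,\psi$, our results read as follows.

**Theorem 1.1.** *Let $d\ge2$ and assume (1.4).*

1. *The problems (1.1)–(1.3) $\Gamma$-converge to the problem (1.6)–(1.7).*
2. *Suppose that $\gamma\varepsilon\to0$, and that the initial data are uniformly bounded and converge to a measure concentrated on the graph of a Lipschitz velocity field. Then the optimal values converge to the infimum of (1.7) over the entropy solutions of (1.5).*
3. *If $\max(n_i,n_j)$ is replaced by $n_i$ in (1.2), $\gamma\varepsilon$ is bounded and $N\varepsilon\to\infty$, then every finite cost solution of (1.6), whatever its control, is a limit of finite agent trajectories whose controls tend to zero.*

For interactions with a continuous mean-field limit, the convergence of optimal control problems was proved by Fornasier and Solombrino [13] for Lipschitz feedbacks, and by Fornasier, Lisini, Orrieri and Savaré [12] for unrestricted controls. We refer to [7] for more general dynamics, to [16] for the stochastic case and to [18] for optimal rates. These results do not apply to (1.2), since the alignment force becomes both local and unbounded.

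Without controls, Kang and Vasseur [14] and Figalli and Kang [11] derived pressureless Euler systems from kinetic equations with the strong local alignment of [15]. Carrillo and Choi [6] derived them from particles with long-range interactions. These limits hold while the Euler solution is smooth. For singular solutions in dimension $d\ge2$, the sticky particle problem may have no solution or several [5]. The control of Euler alignment systems is studied in [1], and limits under a given feedback in [2]. We know of no previous $\Gamma$-convergence result in the regime (1.4).

Bianchini and Daneri [4] described the closure of the unforced sticky particle solutions by conditional expectations along a decreasing filtration. They also proved the density of finite sticky systems and derived a kinetic formulation. Proposition 6.2 below follows their idea, but it starts from the equation and approximates a force as well.

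The main difficulty is microscopic. When $\gamma\varepsilon\to0$, two concentrated groups cross each other almost unaffected, while a spread-out population resists any attempt to rearrange it. We show that controls of vanishing cost can condense a population to finitely many points, unfold these into periodic trains, and make two trains stick. Designed collisions were used for a different purpose, in Hamiltonian systems, in [22].

Section 2 collects the notation, and Section 3 contains the precise statements. Section 4 constructs the finite agent controls, and Section 5 gives the energy estimates and compactness. The main theorems are proved in Section 6.

## 2. Notation and preliminary results

### 2.1. Measures and configurations

We fix $d\ge2$ and $T>0$. We write $\mathcal P_r$ for the probability measures with finite $r$-th moment, and $W_r$ for the Wasserstein distance. For $\boldsymbol y=(y_1,\dots,y_m)$ we set

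$$\|\boldsymbol y\|^2=\frac1m\sum_i|y_i|^2,\qquad |\boldsymbol y|_\infty=\max_i|y_i|,\qquad \mu[\boldsymbol y]=\frac1m\sum_i\delta_{y_i}.$$

The scalar product of $\|\cdot\|$ is $\langle\cdot,\cdot\rangle$. For random variables, $\|\cdot\|$ is the $L^2$ norm. If $e$ is a unit vector, $e^\perp$ is a unit vector orthogonal to it.

### 2.2. The alignment operator

The function $a:[0,\infty)\to[0,1]$ is Lipschitz, positive on $[0,1)$ and zero on $[1,\infty)$, with $a(0)=1$. We put $\bar a=\int_0^1a$. The weights (1.2) are symmetric, Lipschitz in $\boldsymbol q$, and satisfy $\sum_jw_{ij}\le\gamma$.

A group of agents is *isolated* if its distance from the other agents is at least $\varepsilon$. A *clump* is a group whose members have the same position and velocity.

It is convenient to prescribe the *total force* $f_i=F(x_i,\mu[\boldsymbol x])+u_i$ in place of $u_i$. An isolated group of $m$ agents then obeys the Galilean invariant system

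$$\dot{\boldsymbol q}=\boldsymbol p,\qquad \dot{\boldsymbol p}=-\mathsf A\boldsymbol p+\boldsymbol f,\qquad (\mathsf A\boldsymbol y)_i=\sum_jw_{ij}(y_i-y_j). \tag{2.1}$$

Any $H^2$ motion is realized by $\boldsymbol f=\ddot{\boldsymbol q}+\mathsf A\dot{\boldsymbol q}$. The operator $\mathsf A$ is symmetric, and

$$\langle\mathsf A\boldsymbol y,\boldsymbol y\rangle=\frac1{2m}\sum_{i,j}w_{ij}|y_i-y_j|^2\le2\gamma\|\boldsymbol y\|^2,\qquad |(\mathsf A\boldsymbol y)_i|\le\gamma\max_{j:\,|q_i-q_j|<\varepsilon}|y_i-y_j|. \tag{2.2}$$

In particular $\langle\mathsf A\boldsymbol q,\boldsymbol q\rangle\le\gamma\varepsilon^2$ and $|\mathsf A\boldsymbol q|_\infty\le\gamma\varepsilon$. Since the weights are nonnegative, the maximum principle holds: if $k(t)\ge0$, then

$$\dot{\boldsymbol\xi}=-\mathsf A\boldsymbol\xi-k\boldsymbol\xi+\boldsymbol g\quad\Longrightarrow\quad|\boldsymbol\xi(t)|_\infty\le|\boldsymbol\xi(0)|_\infty+\int_0^t|\boldsymbol g|_\infty. \tag{2.3}$$

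### 2.3. Interpolation and general position

The cubic curve $H$ joining the state $(q,p)$ to $(q',p')$ in time $\tau$ satisfies

$$\int|\ddot H|^2\le C\big(\tau^{-1}|p'-p|^2+\tau^{-3}|q'-q-\tau p|^2\big). \tag{2.4}$$

**Lemma 2.1.** *Let $Q_k$ be finitely many Lipschitz curves in $\mathbb R^d$, and let $\varphi_k\ge0$ be Lipschitz functions of time. For almost every choice of vectors $\xi_k$, two of the curves $Q_k+\varphi_k\xi_k$ can meet only at times when both their functions $\varphi_k$ vanish.*

*Proof.* Fix $\xi_l$. A meeting with the $l$-th curve at a time when $\varphi_k>0$ requires $\xi_k$ to lie on the locally Lipschitz curve $(Q_l+\varphi_l\xi_l-Q_k)/\varphi_k$. This curve is negligible because $d\ge2$. Now apply Fubini's theorem. $\square$

## 3. The optimal control problem and main results

**Cost functional.** The function $L:\mathbb R^{2d}\times\mathcal P_1\to[0,\infty)$ is continuous, and $\psi:\mathbb R^d\to[0,\infty)$ is convex with $\psi(0)=0$. We assume

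$$L(x,\mu)\le C\Big(1+|x|^2+\int|y|^2d\mu\Big),\qquad C^{-1}|u|^2-C\le\psi(u)\le C(1+|u|^2).$$

This includes the variance of the velocities and the sparsity-promoting cost $\psi(u)=|u|+|u|^2$.

**The constraints.** The force $F:\mathbb R^{2d}\times\mathcal P_1\to\mathbb R^d$ is continuous, with $|F(x,\mu)|\le C(1+|x|+\int|y|\,d\mu)$. We denote by $\mathscr A^N$ the set of solutions $(\boldsymbol x,\boldsymbol u)$ of (1.1) with $\boldsymbol u\in L^2$.

For $\bar\mu\in\mathcal P_2(\mathbb R^{2d})$, let $\mathscr A(\bar\mu)$ be the set of pairs $(\mu,\boldsymbol\nu)$ with the following properties:

- $\mu=\mu_t\,dt$, where the probability measures $\mu_t$ have uniformly bounded second moments;
- $\boldsymbol\nu=u\mu$ with $u\in L^2(\mu)$;
- there is a finite positive semidefinite matrix measure $\sigma$ on $[0,T)\times\mathbb R^{2d}$ such that, with $f=F(x,\mu_t)+u$,

$$\int\zeta(0,\cdot)\,d\bar\mu+\int\big(\partial_t\zeta+p\cdot\nabla_q\zeta+f\cdot\nabla_p\zeta\big)\,d\mu=\int\nabla^2_p\zeta:d\sigma \tag{3.1}$$

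for all $\zeta\in C_c^\infty([0,T)\times\mathbb R^{2d})$.

Free transport, with $f=0$ and $\sigma=0$, shows that $\mathscr A(\bar\mu)$ is not empty.

An element of $\mathscr A(\bar\mu)$ is called an *entropy solution* of (1.5) if $\mu_t=(\mathrm{id},V_t)_\sharp\rho_t$ for a.e. $t$. Testing (3.1) with products $\varphi(t,q)\eta(p)$, cut off for large $p$, then gives (1.5). It also gives

$$\partial_t(\rho\,\eta(V))+\nabla\cdot(\rho V\eta(V))\le\rho\,\nabla\eta(V)\cdot f$$

for every smooth convex Lipschitz function $\eta$.

**The minimum problems.** We set

$$E^N(\boldsymbol x_0)=\inf\{\mathcal E^N(\boldsymbol x,\boldsymbol u):(\boldsymbol x,\boldsymbol u)\in\mathscr A^N,\ \boldsymbol x(0)=\boldsymbol x_0\},\qquad E(\bar\mu)=\inf_{\mathscr A(\bar\mu)}\mathcal E.$$

To $(\boldsymbol x^N,\boldsymbol u^N)\in\mathscr A^N$ we associate $\mu^N_t=\mu[\boldsymbol x^N(t)]$ and $\boldsymbol\nu^N=\frac1N\sum_iu_i^N\delta_{x_i^N}\,dt$. We write $(\boldsymbol x^N,\boldsymbol u^N)\to(\mu,\boldsymbol\nu)$ if $\int_0^TW_1(\mu^N_t,\mu_t)\,dt\to0$ and $\boldsymbol\nu^N\rightharpoonup^*\boldsymbol\nu$.

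**Main results.** In the first three theorems we assume (1.4).

**Theorem 3.1 (Compactness).** *If $(\boldsymbol x^N,\boldsymbol u^N)\in\mathscr A^N$ have bounded cost and $\mu_0^N\to\bar\mu$ in $\mathcal P_2$, then a subsequence converges to an element of $\mathscr A(\bar\mu)$.*

**Theorem 3.2 ($\Gamma$-convergence).** *Let $(\mu,\boldsymbol\nu)\in\mathscr A(\bar\mu)$.*

- *If $(\boldsymbol x^N,\boldsymbol u^N)\to(\mu,\boldsymbol\nu)$, then $\liminf\mathcal E^N(\boldsymbol x^N,\boldsymbol u^N)\ge\mathcal E(\mu,\boldsymbol\nu)$.*
- *There exist $(\boldsymbol x^N,\boldsymbol u^N)\in\mathscr A^N$ converging to $(\mu,\boldsymbol\nu)$, with $\mu^N_0\to\bar\mu$ in $\mathcal P_2$ and $\mathcal E^N(\boldsymbol x^N,\boldsymbol u^N)\to\mathcal E(\mu,\boldsymbol\nu)$.*

**Theorem 3.3 (Convergence of minima).** *Let $\bar\mu\in\mathcal P_2$.*

1. *The infimum $E(\bar\mu)$ is attained, and there are initial data with*
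$$W_2(\mu[\boldsymbol x_0^N],\bar\mu)\to0,\qquad E^N(\boldsymbol x^N_0)\to E(\bar\mu). \tag{3.2}$$
2. *If (3.2) holds, every sequence of trajectories starting from $\boldsymbol x_0^N$ with cost $E^N(\boldsymbol x_0^N)+o(1)$ has limit points, and all of them minimize $\mathcal E$ in $\mathscr A(\bar\mu)$.*
3. *Let $\bar\mu=(\mathrm{id},V_0)_\sharp\rho_0$, with $\rho_0$ compactly supported and $V_0$ Lipschitz. Then $E(\bar\mu)$ is the infimum of $\mathcal E$ over the entropy solutions starting from $\bar\mu$. If $\gamma\varepsilon\to0$, then (3.2) holds for every sequence with $\sup_N|\boldsymbol x^N_0|_\infty<\infty$ and $\mu[\boldsymbol x_0^N]\rightharpoonup\bar\mu$.*

The Motsch–Tadmor weights [17] have the same formal local limit $\gamma(V(q)-p)$ as (1.2). Their optimal control is nevertheless entirely different.

**Theorem 3.4 (Non-reciprocal alignment).** *Replace (1.2) by $w_{ij}=\gamma a_{ij}/n_i$, and assume $\gamma\to\infty$, $\sup_N\gamma\varepsilon<\infty$ and $N\varepsilon\to\infty$. For every $(\mu,\boldsymbol\nu)\in\mathscr A(\bar\mu)$ there are solutions of (1.1) such that*

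$$W_2(\mu_0^N,\bar\mu)\to0,\qquad\int_0^TW_2^2(\mu^N_t,\mu_t)\,dt\to0,\qquad\int_0^T\|\boldsymbol u^N\|^2dt\to0.$$

*In particular, their costs converge to $\int L(x,\mu_t)\,d\mu$.*

We do not treat $d=1$ or the viscous regime $\gamma\varepsilon^2\not\to0$. We also leave open whether the condition $\gamma\varepsilon\to0$ is needed in Theorem 3.3(3).

### 3.1. Examples

**Dissipation lowers the optimal cost.** Take $F=0$, $L=|p|^2$ and $\psi=|u|^2$. Let $\rho_0\neq\delta_0$ be centred and compactly supported, let $V_0(q)=-q/t_0$ with $0<t_0<\tanh T$, and put $k(t)^2=\int|p|^2d\mu_t$.

If $\sigma=0$, then $|\dot k|\le\|u\|_{L^2(\mu_t)}$. The cost is then at least $\int_0^T(k^2+\dot k^2)\ge k(0)^2\tanh T$. On the other hand, letting all the mass stick at the origin at time $t_0$ costs only $k(0)^2t_0$. Thus neither classical solutions of (1.5) nor the Vlasov equation of [12] give the correct limit value.

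**Limits need not be monokinetic.** For $F=0$, two beams crossing freely form an element of $\mathscr A(\bar\mu)$ with $u=0$. By Theorem 3.2 they are obtained at vanishing control cost, although the alignment rate diverges.

## 4. The finite dimensional problem

In this section we assume (1.4) and $\gamma\varepsilon\to0$. The symbol $o(1)$ refers to $N\to\infty$.

**Lemma 4.1 (Braking).** *Let $V$ be smooth with Lipschitz constant $\Lambda$, and let $\kappa>0$. For an isolated group put $\xi_i=p_i-V(q_i)$. There is a force with $\|\boldsymbol f\|\le\Lambda\gamma\varepsilon+\Lambda\|\boldsymbol p\|+\kappa$ which brings $\boldsymbol\xi$ to zero within time $\|\boldsymbol\xi(0)\|/\kappa$. Meanwhile $\|\boldsymbol\xi\|$ and $|\boldsymbol\xi|_\infty$ do not increase.*

*Proof.* While $\boldsymbol\xi\ne0$, take $\boldsymbol f=\mathsf AV(\boldsymbol q)+DV(\boldsymbol q)\boldsymbol p-\kappa\boldsymbol\xi/\|\boldsymbol\xi\|$. Then $\dot{\boldsymbol\xi}=-\mathsf A\boldsymbol\xi-\kappa\boldsymbol\xi/\|\boldsymbol\xi\|$, and (2.2), (2.3) apply. $\square$

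**Lemma 4.2 (Gathering and spreading).** *Let $\tau\in(0,1]$ and $R_0>0$. An isolated group of $m$ agents can perform each of the following motions in time $\tau$.*

*(a) It passes from any configuration at rest with $|\boldsymbol q|_\infty\le R_0$ to a clump at rest at the origin.*

*(b) Given $b\le m$ and a unit vector $e$, it passes from a clump at rest at the origin to a train at rest. The train consists of $k=\lceil m/b\rceil$ clumps at the points $(l/k)R_0e$, $0\le l<k$, all with $b$ agents except possibly the last.*

*In both cases, with an absolute constant $C$,*

$$\int_0^\tau\|\boldsymbol f\|^2\le C\Big(\frac{R_0^2}{\tau^3}+\frac{\gamma^2\varepsilon^2}\tau\Big),\qquad\|\boldsymbol p\|\le \frac{CR_0}{\tau},\qquad|\boldsymbol q|_\infty\le R_0+C\gamma\varepsilon. \tag{4.1}$$

*Proof.* For $j\ge0$ put $R_j=2^{-j}R_0$ and $g_j=\min(R_j/\varepsilon,\varepsilon/R_j)$. Let $\theta_j=c\tau(2^{-j/2}+g_j^{1/2})$, where $c$ is chosen so that $\sum_j\theta_j=\tau$. Since $\sum_jg_j^{1/2}<7$, we have $c\ge1/11$, and therefore

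$$\sum_j\Big(\frac{R_j^2}{\theta_j^3}+\frac{\gamma^2\varepsilon^2g_j}{\theta_j}\Big)\le C\Big(\frac{R_0^2}{\tau^3}+\frac{\gamma^2\varepsilon^2}\tau\Big). \tag{4.2}$$

(a) We show that in time $\theta=\theta_j$ the group can pass from rest with $\|\boldsymbol q\|\le R=R_j$ to rest with $\|\boldsymbol q\|\le R/2$.

Fix $0\le s_0\in C_c^\infty(0,1/2)$ with integral $\log4$ and maximum $S$. On $[0,\theta/2]$ set

$$s(t)=\theta^{-1}s_0(t/\theta),\qquad\boldsymbol\xi=\boldsymbol p+s\boldsymbol q,\qquad \boldsymbol f=-s\boldsymbol p-\dot s\boldsymbol q-k_0\boldsymbol\xi,\qquad k_0=\frac{32S^2\gamma\min(\varepsilon,R)^2}{R^2}.$$

Then $\dot{\boldsymbol q}=-s\boldsymbol q+\boldsymbol\xi$ and $\dot{\boldsymbol\xi}=-\mathsf A\boldsymbol\xi+s\mathsf A\boldsymbol q-k_0\boldsymbol\xi$, with $\boldsymbol\xi(0)=0$. As long as $\|\boldsymbol q\|\le2R$,

$$\frac12\frac d{dt}\|\boldsymbol\xi\|^2+k_0\|\boldsymbol\xi\|^2\le\frac{s^2}4\langle\mathsf A\boldsymbol q,\boldsymbol q\rangle\le\frac{2S^2\gamma\min(\varepsilon,R)^2}{\theta^2},$$

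so $\|\boldsymbol\xi\|\le R/(4\theta)$. It follows that $\|\boldsymbol q\|\le9R/8$ on all of $[0,\theta/2]$, and that $\|\boldsymbol q(\theta/2)\|\le R/4+R/8$.

On $[\theta/2,\theta]$ apply Lemma 4.1 with $V=0$ and $\kappa=R/(2\theta^2)$. The group stops, and $\|\boldsymbol q\|$ grows by at most $R/8$.

During the whole step,

$$\|\boldsymbol p\|\le CR/\theta,\qquad\|\boldsymbol f\|\le C(R/\theta^2+\gamma\varepsilon g_j/\theta).$$

Moreover (2.3) gives $|\boldsymbol\xi|_\infty\le\gamma\varepsilon\log4$, so $|\boldsymbol q|_\infty$ grows by at most $C\gamma\varepsilon\theta$. We concatenate all the steps. Since $R_j/\theta_j\le C2^{-j/2}R_0/\tau$, both $\boldsymbol q$ and $\boldsymbol p$ vanish at time $\tau$, and (4.1) follows from (4.2).

(b) Place the $l$-th clump at $(l/k)R(t)e$. The function $R$ increases from $R_{j+1}$ to $R_j$ on an interval of length $\theta_j$, with zero derivative at the endpoints, $|\dot R|\le CR_j/\theta_j$ and $|\ddot R|\le CR_j/\theta_j^2$. The required force is $\ddot{\boldsymbol q}+(\dot R/R)\mathsf A\boldsymbol q$.

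If the spacing $R/k$ is at least $\varepsilon$, then $\mathsf A\boldsymbol q=0$. Otherwise, $\mathsf A\boldsymbol q$ vanishes by symmetry on every clump farther than $2\varepsilon$ from both ends, since all its neighbours have the same $n_j$. The remaining clumps contain a fraction at most $12\varepsilon/R$ of the agents. Since $|\mathsf A\boldsymbol q|_\infty\le\gamma\min(\varepsilon,R)$, we obtain $\|\mathsf A\boldsymbol q\|^2\le C\gamma^2\varepsilon^2g_j$ on the $j$-th interval. Again (4.2) concludes. $\square$

A single crossing of two clumps changes their velocities by only $O(\gamma\varepsilon)$. The next lemma accumulates many crossings.

**Lemma 4.3 (Sticking).** *Fix $v>0$, $\tau\in(0,1]$ and a unit vector $e$. Let two clumps of $m_\pm\ge cN$ agents, with $m_+/m_-\to1$, move along $\pm vte$ until time $-3\tau$. In the absence of other agents, they can be steered to one clump at rest at the origin by time $3\tau$, with $\int\|\boldsymbol f\|^2=o(1)$. The positions are uniformly within $o(1)$ of the curves $\pm v\min(t,0)e$, and the velocities converge to those of these curves in mean square over agents and time.*

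*Proof.* STEP 1: (**Two trains.**) By (1.4) there are integers $K$ with

$$K\gamma\varepsilon\to\infty,\qquad K/N\to0,\qquad K\varepsilon\to0.$$

In particular $K\to\infty$. Put

$$t_N=\max(K\varepsilon,\gamma\varepsilon,\sqrt\varepsilon),\qquad R=t_N\min\big(t_N^{-1/2},(K\gamma\varepsilon)^{1/2}\big),\qquad\ell=R/K.$$

Then

$$R,\quad\frac{t_N}R,\quad\frac\varepsilon\ell,\quad\frac{\ell}{\gamma\varepsilon t_N},\quad\frac{\gamma^2\varepsilon^2}{t_N},\quad\frac{\varepsilon^2}{t_N^3}\quad\longrightarrow0. \tag{4.3}$$

During $[-2\tau,-\tau]$, use Lemma 4.2(b) to spread each clump into a train of spacing $\ell$, with $b=\lfloor\min(m_+,m_-)/K\rfloor$. Each train has $K(1+o(1))$ clumps, of which the first $K$ are full. At the same time, translate the second train by $\varepsilon e^\perp$. The trains then coast without interacting until $t=0$.

STEP 2: (**The periodic motion.**) Let the transversal offset $h(t)$ of the second train decrease smoothly from $\varepsilon$ to $0$ on $[0,t_N]$ and remain zero on $[t_N,2t_N]$. Apply only the transversal forces which impose this motion. They are bounded by $|\ddot h|+\gamma|\dot h|$, so their cost is $o(1)$ by (4.3). The components along $e$ solve a closed system with locally Lipschitz coefficients, and $|p_i\cdot e|\le v$ by the maximum principle.

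If both trains were infinite, this system would have the solution $l\ell\pm z(t)$, $l\in\mathbb Z$, where $z(0)=0$, $\dot z(0)=v$ and

$$\ddot z=-\frac{2\gamma\alpha}{1+\alpha}\dot z,\qquad\alpha=a\Big(\varepsilon^{-1}\sqrt{\operatorname{dist}(2z,\ell\mathbb Z)^2+h^2}\Big).$$

Here $\dot z$ is positive and nonincreasing. After time $t_N$ it loses at least $\gamma\varepsilon\bar a$ whenever $z$ advances by $\ell/2$. Hence $z(2t_N)-z(t_N)\le C\ell/(\gamma\varepsilon)$, and

$$\dot z(2t_N)\le\frac{C\ell}{\gamma\varepsilon t_N}=o(1). \tag{4.4}$$

STEP 3: (**The ends of the trains.**) Suppose that at some time the finite and the periodic systems agree in the slab $s_1\le q\cdot e\le s_2$. There are only two clumps per period. Thus each of $[s_1,s_1+3\ell/2]$ and $[s_2-3\ell/2,s_2]$ contains an empty interval of length $\ell/2$.

During the next $\ell/(8v)$ units of time these gaps remain wider than $\varepsilon$ in both systems. The agents between them therefore evolve identically, by uniqueness. At the end of this time the two systems agree in the slab $[s_1+2\ell,s_2-2\ell]$.

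Initially they agree in $[0,(K-1)\ell]$. By time $2t_N$ this slab has lost a length $O(t_N+\ell)=o(R)$. So all but $o(N)$ agents have the speed (4.4). Consequently, at time $2t_N$,

$$\|\boldsymbol p\|=o(1),\qquad|\boldsymbol p|_\infty\le v,\qquad|\boldsymbol q|_\infty=o(1).$$

We conclude by Lemma 4.1 with $V=0$ and $\kappa=1$, followed by Lemma 4.2(a). $\square$

The last two lemmas deal with prescribed initial data.

**Lemma 4.4 (Condensation).** *Let $\boldsymbol x_0^N$ be as in Theorem 3.3(3), and let $\delta>0$. There are a time $t_0\le\delta$ and finitely many states with distinct positions, all independent of $N$, with the following property. For large $N$, every agent can be steered to one of these states at time $t_0$, with*

$$\int_0^{t_0}\|\boldsymbol f\|^2+\sup_{t\le t_0}\|\boldsymbol x(t)-\boldsymbol x_0^N\|^2\le\delta^2. \tag{4.5}$$

*Proof.* Let $\Lambda$ be the Lipschitz constant of $V_0$, and put $\lambda=1/(20\sqrt d)$. Choose $\tau$ small with $8\Lambda\tau\le\lambda$, then $h$ small with respect to $\tau$, and set $t_0=4\tau$.

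Take smooth $\Lambda$-Lipschitz fields $V^N$ converging uniformly to $V_0$. Initially $\|\boldsymbol p-V^N(\boldsymbol q)\|=o(1)$. Lemma 4.1 with $\kappa=1$ gives $p_i=V^N(q_i)$ for all $i$, in time $o(1)$ and at cost $o(1)$. Let $y_i$ be the resulting positions, which are uniformly bounded, and let $s$ denote the time elapsed from then on.

Partition $\mathbb R^d$ into cubes of side $h$, and let $c_i$ be the centre of the cube containing $y_i$. For $0\le s\le2\tau$ prescribe

$$q_i=Y_i+sV^N(y_i),\qquad Y_i=(1-\chi(s))y_i+\chi(s)c_i. \tag{4.6}$$

The function $\chi$ rises by a smooth step from $0$ to $2\varepsilon/h$ on $[0,\tau]$, and by another one to $1-\lambda$ on $[\tau,2\tau]$.

Corresponding coordinates of $y_i-y_j$ and $c_i-c_j$ never have opposite signs. Therefore

$$2|q_i-q_j|\ge|Y_i-Y_j|\ge\max\big(\lambda|y_i-y_j|,\ \chi|c_i-c_j|\big).$$

Two interacting agents thus satisfy $|y_i-y_j|\le2\varepsilon/\lambda$, and for $s\ge\tau$ they belong to the same cube. For $s\le\tau$ we have $h|\dot\chi|\le C\varepsilon/\tau$. In both cases their velocities differ by at most $C\varepsilon/\tau$. By (2.2), the motion (4.6) requires $|\boldsymbol f|_\infty\le Ch/\tau^2+C\gamma\varepsilon/\tau$.

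At the end of this motion, the agents from the cube with centre $c$ are within $h/20$ of the moving point $c+tV_0(c)$, with relative velocities $O(h)$. These moving points stay at least $h/2$ apart up to time $4\tau$. In the frame of each of them, apply Lemma 4.1 with $V=0$ and $\kappa=1$, and then Lemma 4.2(a). Each group stays within $h/20+Ch^2+o(1)<h/8$ of its point, so it is indeed isolated.

The left side of (4.5) is at most $C(\tau^2+h+h^2/\tau^3)+o(1)$. $\square$

**Lemma 4.5 (Transfer).** *Let $(z_\alpha)$ and $(z'_\beta)$ be finite families of states, each with distinct positions. Let $H_{\alpha\beta}$ be the cubic joining $z_\alpha$ at time $t_0$ to $z'_\beta$ at time $t_1>t_0$, and let $\delta>0$. For large $N$ and arbitrary assignments $\alpha(i),\beta(i)$, the agents can be steered from $z_{\alpha(i)}$ to $z'_{\beta(i)}$ with*

$$\int\|\boldsymbol f\|^2\le\frac1N\sum_i\int|\ddot H_{\alpha(i)\beta(i)}|^2+\delta^2.$$

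*Proof.* By a modification which is small in $H^2$ and keeps the boundary data, make the curves affine on the first and last intervals of length $2s$, for some small $s$. By Lemma 2.1, choose distinct, arbitrarily small vectors $\xi_{\alpha\beta}$ such that the curves $H_{\alpha\beta}+\xi_{\alpha\beta}$ never meet. Let $r$ be the least distance between these vectors.

Move the agents along $H_{\alpha\beta}+\varphi\,\xi_{\alpha\beta}$. The function $\varphi$ rises by smooth steps from $0$ to $\varepsilon/r$ on $[t_0,t_0+s]$, and then to $1$ on $[t_0+s,t_0+2s]$. It returns to $0$ symmetrically near $t_1$.

Different clumps interact only during the first and last intervals of length $s$, and then with relative velocity $O(\varepsilon)$. Hence $|\mathsf A\boldsymbol p|_\infty=O(\gamma\varepsilon)=o(1)$. $\square$

## 5. Energy estimates

**Lemma 5.1.** *Under the assumptions of Theorem 3.1,*

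$$\sup_t\|\boldsymbol x^N(t)\|^2+\int_0^T\langle\mathsf A\boldsymbol p^N,\boldsymbol p^N\rangle\,dt\le C. \tag{5.1}$$

*Moreover, there are positive semidefinite matrix measures $\sigma^N=\sigma_t^Ndt$, with bounded masses, such that for every smooth compactly supported $\zeta(t,x)$*

$$\frac d{dt}\int\zeta\,d\mu^N_t=\frac1N\sum_i\big(\partial_t\zeta+p_i\cdot\nabla_q\zeta+f_i\cdot\nabla_p\zeta\big)(t,x_i)-\int\nabla_p^2\zeta:d\sigma^N_t+r_N(t), \tag{5.2}$$

*where $r_N\to0$ in $L^1(0,T)$.*

*Proof.* The controls are bounded in mean square, and

$$\frac12\frac d{dt}\|\boldsymbol x\|^2+\langle\mathsf A\boldsymbol p,\boldsymbol p\rangle\le C(1+\|\boldsymbol x\|^2)+\|\boldsymbol u\|^2.$$

Gronwall's lemma gives (5.1).

By symmetry of the weights, the alignment contributes to the derivative in (5.2) the term

$$-\frac1{2N}\sum_{i,j}w_{ij}(p_i-p_j)\cdot\big(\nabla_p\zeta(t,q_i,p_i)-\nabla_p\zeta(t,q_j,p_j)\big).$$

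If we replace $q_j$ by $q_i$, this becomes $-\int\nabla_p^2\zeta:d\sigma_t^N$, where

$$\sigma^N_t=\frac1{2N}\sum_{i,j}w_{ij}\,(p_i-p_j)\otimes(p_i-p_j)\int_0^1\delta_{(q_i,\,p_j+s(p_i-p_j))}\,ds.$$

The trace of $\sigma^N_t$ has mass $\langle\mathsf A\boldsymbol p,\boldsymbol p\rangle$. The error made in the replacement satisfies

$$|r_N|\le\frac{C\varepsilon}N\sum_{i,j}w_{ij}|p_i-p_j|\le C\big(\gamma\varepsilon^2\langle\mathsf A\boldsymbol p,\boldsymbol p\rangle\big)^{1/2},$$

which tends to zero in $L^1(0,T)$ by (1.4) and (5.1). $\square$

*Proof of Theorem 3.1.* By (5.2), for each $\zeta\in C_c^\infty(\mathbb R^{2d})$ the functions $t\mapsto\int\zeta\,d\mu_t^N$ have uniformly bounded variation. Helly's theorem, a diagonal argument and (5.1) give a subsequence along which $\mu^N_t\to\mu_t$ in $\mathcal P_1$ for every $t$. Then $F(\cdot,\mu_t^N)\to F(\cdot,\mu_t)$ locally uniformly.

By Jensen's inequality the densities $d\boldsymbol\nu^N/d\mu^N$ are bounded in $L^2(\mu^N)$. Along a further subsequence, $\boldsymbol\nu^N\rightharpoonup^*u\mu$ with $u\in L^2(\mu)$, by [3, Theorem 5.4.4], and $\sigma^N\rightharpoonup^*\sigma$. Integrating (5.2) in time and passing to the limit gives (3.1). $\square$

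## 6. Proof of the main theorems

### 6.1. A superposition principle

We call a *flow* a pair $(\bar\mu,(\pi_t))$, where $\pi_t\in\mathcal P_2(\mathbb R^{2d}\times\mathbb R^d)$ has a time-integrable second moment. We interpret $\pi_t$ as the joint law of the state and the total force. Elements of $\mathscr A^N$ and of $\mathscr A(\bar\mu)$ define flows in this way. We use the distance

$$\mathsf D=W_2(\bar\mu,\bar\mu')+\Big(\int_0^TW_2^2(\pi_t,\pi'_t)\,dt\Big)^{1/2}.$$

Both (1.3) and (1.7) equal $\int_0^T\Phi(\pi_t)\,dt$, where

$$\Phi(\pi)=\int\big(L(x,\mu)+\psi(f-F(x,\mu))\big)\,d\pi(x,f)$$

and $\mu$ is the first marginal of $\pi$. The function $\Phi$ is continuous on $\mathcal P_2$ and grows at most like the second moment. Hence **the cost is continuous with respect to $\mathsf D$**. For the same reason, $\mathsf D$-convergence implies weak$^*$ convergence of the control measures and convergence of the mean square of the controls.

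**Definition 6.1.** A *sticky network* consists of a finite set $\Omega$ with the uniform probability, times $0<t_1<\dots<t_J<T$, partitions $\mathcal H(t)$ of $\Omega$, and continuous curves $Q_\omega$, $\omega\in\Omega$. We require the following.

- The partition starts from the singletons and changes only at the times $t_j$, when two blocks of equal mass are united.
- The curves in a block of $\mathcal H(t)$ coincide on $[t,T]$.
- Between the times $t_j$ the curves are $H^2$, with velocity $P$ and acceleration $B$. At $t_j$ we have $P(t_j+)=\mathbb E[P(t_j-)\mid\mathcal H(t_j)]$.

The network is *regular* if distinct blocks always have distinct positions, colliding blocks arrive with different velocities, and the three blocks involved in a collision have zero acceleration near it.

The flow of a network is given by the laws of $X(0)$ and $(X(t),B(t))$, where $X=(Q,P)$. It satisfies (3.1), because at each collision

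$$\zeta(p+ve)+\zeta(p-ve)-2\zeta(p)=v^2\int_{-1}^1(1-|s|)\,\partial_e^2\zeta(p+sve)\,ds. \tag{6.1}$$

We use the superposition principle of Figalli [10] and Trevisan [19, Theorem 2.5]. Let $m_s$ be a narrowly continuous curve of probability measures solving

$$\partial_sm+\nabla\cdot(bm)=\nabla^2:(Sm),$$

with Borel coefficients, $S\ge0$ and $\iint(|b|+|S|)\,dm_s\,ds<\infty$. Then the corresponding martingale problem has a continuous solution $Y$ with marginals $m_s$. In particular, $Y_s-Y_0-\int_0^sb$ is a square integrable martingale with quadratic covariation $2\int_0^sS$.

**Proposition 6.2.** *Every element of $\mathscr A(\bar\mu)$ is a $\mathsf D$-limit of regular sticky networks.*

*Proof.* STEP 1: (**Regularization.**) Extend $\mu_t$ to negative times by free transport of $\bar\mu$, with $f=0$ and $\sigma=0$. Convolve the equation with the product $k_\eta$ of a time mollifier supported in $[\eta/2,\eta]$ and a Gaussian of covariance $\eta^2I$ in $x$. The density $\mu^\eta=k_\eta*\mu$ is smooth and positive. Define

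$$p^\eta\mu^\eta=k_\eta*(p\mu),\qquad f^\eta\mu^\eta=k_\eta*(f\mu),\qquad S^\eta\mu^\eta=k_\eta*\sigma.$$

Then

$$\partial_t\mu^\eta+\nabla_q\cdot(p^\eta\mu^\eta)+\nabla_p\cdot(f^\eta\mu^\eta)+\nabla_p^2:(S^\eta\mu^\eta)=0. \tag{6.2}$$

By convexity of $W_2^2$ and continuity of time translations, $\mu^\eta\to\mu$ in $L^2(0,T;\mathcal P_2)$. Also $\mu^\eta_0\to\bar\mu$ in $\mathcal P_2$. For every Lipschitz $g$ with compact support in $(0,T)\times\mathbb R^{2d}$, Jensen's inequality gives

$$\|p^\eta-p\|_{L^2(\mu^\eta_t)}\le\eta\sqrt d,\qquad\|f^\eta-g\|_{L^2(\mu^\eta)}\le\|f-g\|_{L^2(\mu)}+C_g\eta.$$

Such functions $g$ are dense in $L^2(\mu)$. Hence the flow $(\mu_0^\eta,(\mathrm{id},f^\eta)_\sharp\mu^\eta_t)$ converges in $\mathsf D$ to the given one.

STEP 2: (**A backward martingale.**) After time reversal, (6.2) is a Fokker–Planck equation with integrable coefficients. The superposition principle gives a process $X=(Q,P)$ with marginals $\mu^\eta_t$. With $B_t=f^\eta(t,X_t)$, it satisfies

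$$Q_t=Q_T-\int_t^Tp^\eta(s,X_s)\,ds,\qquad P_t=Z_t-\int_t^TB_s\,ds,\qquad Z_t=\mathbb E[Z_0\mid\mathcal G_t].$$

Here $\mathcal G_t$ is generated by $(X_s)_{s\ge t}$, and $Z$ is continuous in $L^2$. We adjoin one independent uniform variable to all the $\mathcal G_t$, so that they are atomless.

STEP 3: (**Discretization.**) Fix $\delta>0$. Elementary adapted processes are dense in $L^2$. We can therefore choose a grid $0=s_0<\dots<s_m=T$ and $\mathcal G_{s_k}$-measurable variables $B^k$ such that the process equal to $B^k$ on $(s_{k-1},s_k)$ is $\delta$-close to $B$ in $L^2$. We may also assume that $Z$ oscillates by at most $\delta$ in $L^2$ on each interval.

Going backwards in $k$, choose successively finer finite partitions $\mathcal H_k\subset\mathcal G_{s_k}$, $k=m,\dots,1$. We require that conditioning on $\mathcal H_k$ changes $B^k$, $Z_{s_k}$ and $Q_T$ by at most $\delta$ in $L^2$. We can also arrange that all atoms of $\mathcal H_k$ have the same mass $2^{-n_k}$. To do so, cut the atoms of a sufficiently fine partition into pieces of this mass and regroup the remainders inside each atom of $\mathcal H_{k+1}$. The remainders have arbitrarily small total mass when $n_k$ is large.

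Let $\mathcal H(t)$ equal $\mathcal H_k$ on most of $[s_{k-1},s_k)$. Just before $s_k$, for $k<m$, pass to $\mathcal H_{k+1}$ by uniting two blocks of equal mass at a time, at distinct instants. Put $\tilde B=\mathbb E[B^k\mid\mathcal H_k]$ on $(s_{k-1},s_k)$, but set $\tilde B=0$ on short intervals around the $s_k$ containing these instants. Define

$$\tilde P_t=\mathbb E[Z_0\mid\mathcal H(t)]-\int_t^T\tilde B,\qquad\tilde Q_t=\mathbb E[Q_T\mid\mathcal H_m]-\int_t^T\tilde P.$$

This is a sticky network on the atoms of $\mathcal H_1$. Since conditional expectation is an orthogonal projection, $\|\mathbb E[Z_0\mid\mathcal H(t)]-Z_t\|\le3\delta$. Hence

$$\sup_t\|\tilde X_t-X_t\|+\Big(\int_0^T\|\tilde B-B\|^2\Big)^{1/2}\le C(\delta+\eta).$$

STEP 4: (**Regularity.**) Adding a small generic $\mathcal H_1$-measurable vector to $Z_0$ makes the relative velocities at all collisions nonzero. Next, add a term $\varphi\xi$ to the trajectory of each block during its lifetime. Here $\varphi\ge0$ is smooth and vanishes exactly on small closed neighbourhoods of the collisions at which the block is created or absorbed.

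If the functions $\varphi$ of two coexisting blocks both vanish, the blocks are about to collide with each other, and their positions are distinct. Lemma 2.1 excludes all other meetings for arbitrarily small vectors $\xi$. $\square$

### 6.2. $\Gamma$-convergence

*Proof of Theorem 3.2.* **The liminf inequality.** We may assume that the costs are bounded and converge, and that $\mu_t^N\to\mu_t$ in $\mathcal P_1$ for a.e. $t$. The term containing $L$ is lower semicontinuous by Fatou's lemma, since $L$ is continuous and nonnegative. By Jensen's inequality, the control cost is at least $\int\psi(d\boldsymbol\nu^N/d\mu^N)\,d\mu^N$. This convex functional is lower semicontinuous by [3, Theorem 5.4.4].

**The limsup inequality.** By Proposition 6.2 and the $\mathsf D$-continuity of the cost, it suffices to show that the $\mathsf D$-distance from a regular network to $\mathscr A^N$ tends to zero. Arguing by subsequences, we may assume that either $\gamma\varepsilon\to0$ or $\gamma\varepsilon\ge c>0$.

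Choose disjoint windows $[t_j-3\tau,t_j+3\tau]\subset(0,T)$ in which the blocks involved in the collision have zero acceleration.

CASE 1: ($\gamma\varepsilon\to0$.) Assign $\lfloor N/|\Omega|\rfloor$ or $\lceil N/|\Omega|\rceil$ agents to each $\omega$. Outside the windows, each block moves as a clump under the force $B$. For large $N$ these clumps are isolated. Inside each window, apply Lemma 4.3 in the frame of the outgoing block. The other blocks remain at a positive distance. The resulting trajectories converge in $\mathsf D$ to the network.

CASE 2: ($\gamma\varepsilon\ge c$.) The estimate (4.1) is no longer small, so we use clumps which never split or merge. We first replace each sticking by finitely many weak collisions, in a way independent of $N$.

Replace each $\omega$ by $K$ copies. Consider one window, with $t_j=0$ and in the frame of the outgoing block. The incoming blocks move along $\pm vte$ and have $k\ge K$ copies each. During $[-2\tau,-\tau]$ spread the copies to the positions

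$$(l\ell\pm z(t))e,\qquad1\le l\le k,$$

where initially $z(t)=vt$. Fix an integer $M<K$. When $2z=s\ell$, for $s=1,\dots,M-1$, let copy $l$ of the first block collide with copy $l+s$ of the second. Both speeds, and $\dot z$, drop by $v/M$.

A copy without a partner has none at the later stages either, and it keeps its velocity. This happens to at most $2M$ copies. All the others end with speed $v/M$, within time $O(M^2\ell)$. During $[\tau,2\tau]$, bring every copy to rest at the origin along a cubic.

By (2.4), the squared $\mathsf D$-distance from the original network is at most

$$C\big(M^{-2}+M/K+(K+M^2)^2\ell\big).$$

This is arbitrarily small if we choose first $M$, then $K$, then $\ell$. We also require $v/M\le c\,\bar a$ in every window.

Simultaneous weak collisions take place at distinct points. By Lemma 2.1, a small perturbation, vanishing near the collision times of each copy, removes all meetings except the prescribed ones.

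Now replace each copy by a clump of $N/(K|\Omega|)+O(1)$ agents. Shortly before a collision between clumps of sizes $b$ and $b'$, displace one of them by $\varepsilon he^\perp$ and let both move with zero total force. Their relative position $ye+\varepsilon he^\perp$ satisfies

$$\ddot y=-\gamma\,r(\alpha)\dot y,\qquad r(\alpha)=\frac{(b+b')\alpha}{\max(b+b'\alpha,\ b'+b\alpha)}\ge\alpha,\qquad\alpha=a\big(\sqrt{y^2/\varepsilon^2+h^2}\big).$$

A complete crossing reduces the relative speed by $\gamma\varepsilon\int_{\mathbb R}r(a(\sqrt{s^2+h^2}))\,ds$. This quantity is continuous in $h$, vanishes at $h=1$, and is at least $2c\bar a$ at $h=0$. We choose $h$ so that it equals $2v/M$.

The incoming relative speed is at least $4v/M$, so the crossing is completed in time $O(\varepsilon)$. By conservation of momentum, the outgoing states differ from the prescribed ones by $O(\varepsilon+1/N)$. Once the clumps are apart, cubic corrections remove these errors at vanishing cost. $\square$

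**Remark 6.3.** Section 5 and Case 2 also apply to the Cucker–Smale weights $w_{ij}=\gamma a_{ij}/N$ of [9], for which $r(\alpha)=(b+b')\alpha/N$. Theorems 3.1 and 3.2 therefore hold for these weights when $\gamma\varepsilon\to\infty$ and $\gamma\varepsilon^2\to0$.

### 6.3. Convergence of minima

*Proof of Theorem 3.3.* Theorem 3.1 and the liminf inequality give $\liminf E^N(\boldsymbol x_0^N)\ge E(\bar\mu)$ whenever $\mu[\boldsymbol x_0^N]\to\bar\mu$ in $\mathcal P_2$. A diagonal choice of recovery sequences has cost tending to $E(\bar\mu)$. This gives (3.2). Every limit point of a sequence with cost tending to $E(\bar\mu)$ is a minimizer, which proves the first two claims.

For the third claim, assume first that $\gamma\varepsilon\to0$, and fix $(\mu,\boldsymbol\nu)\in\mathscr A(\bar\mu)$. It suffices to approximate it in $\mathsf D$ by trajectories starting exactly from $\boldsymbol x_0^N$.

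STEP 1: (**Early collisions are weak.**) Put

$$m(r)=\int_0^r\!\!\int(1+|x|^2+|f|^2)\,d\mu_t\,dt.$$

Fix a small $r>0$, then $\delta\le r^2$, and a regular network within $\mathsf D$-distance $\delta$ of $(\mu,\boldsymbol\nu)$. Then

$$\|P(0)-V_0(Q(0))\|\le C\delta,\qquad\int_0^r(\|X\|^2+\|B\|^2)\le2m(r)+2\delta^2.$$

Let $Y=P(0)+\int_0^tB-P(t)$. The balance of momentum in each block says that $\mathbb E[Y\mid\mathcal H(t)]=0$. Since $P(t)$ and $V_0(Q(t))$ are constant on blocks,

$$\|Y\|^2=\mathbb E\Big[Y\cdot\Big(P(0)+\int_0^tB-V_0(Q(t))\Big)\Big].$$

As $V_0$ is Lipschitz, this gives $\|Y\|\le C\delta+C\int_0^t(\|P\|+\|B\|)$. Therefore

$$\sup_{t\le r}\|P(t)-P(0)\|^2\le C\big(\delta^2+r\,m(r)\big). \tag{6.3}$$

STEP 2: (**Joining the network.**) Choose $r'\in[r/2,r]$ which is not a collision time. For large $N$, an optimal matching assigns to each agent a label $\omega(i)$, each label being used $N/|\Omega|+O(1)$ times, such that

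$$\frac1N\sum_i|x^N_{0,i}-X_{\omega(i)}(0)|^2\le4\delta^2.$$

Apply Lemma 4.4 on $[0,t_0]$. Then apply Lemma 4.5 on $[t_0,r']$, taking agent $i$ to the state of the block containing $\omega(i)$. By (2.4), (4.5) and (6.3),

$$\int_0^{r'}\big(\|\boldsymbol x\|^2+\|\boldsymbol f\|^2\big)\le C\big(m(r)+\delta^2/r^3\big).$$

From time $r'$ on, follow the network as in Case 1, with windows which avoid $r'$. The resulting trajectories satisfy

$$\limsup_{N\to\infty}\mathsf D^2\le C\big(m(r)+\delta^2/r^3\big), \tag{6.4}$$

where $\mathsf D$ is their distance from $(\mu,\boldsymbol\nu)$. Letting $\delta\to0$ and then $r\to0$ proves (3.2).

STEP 3: (**Entropy solutions.**) This step does not involve the scaling. We repeat the construction with a continuum of agents $y$ distributed according to $\rho_0$, in the notation of Lemma 4.4.

On $[0,2\tau]$ use (4.6), with $V_0$ in place of $V^N$ and a single smooth step $\chi$ from $0$ to $1-\lambda$. On $[2\tau,4\tau]$ use

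$$q=c+tV_0(c)+\varphi(t)\big[\lambda(y-c)+t(V_0(y)-V_0(c))\big],$$

where $\varphi$ is a smooth step from $1$ to $0$. Since $t\Lambda\le\lambda/2$, distinct agents have distinct positions until $\varphi$ vanishes.

Then distribute the mass among the cubics $H_{\alpha\beta}$ according to an optimal coupling of $\bar\mu$ with the law of $X(0)$, and follow the network after time $r'$. Two Lipschitz curves have the same velocity at almost every time at which they meet. So the evolution is monokinetic for a.e. $t$, and by (6.1) it is an entropy solution starting from $\bar\mu$. It satisfies the bound in (6.4), which completes the proof. $\square$

### 6.4. Non-reciprocal alignment

With the Motsch–Tadmor weights, a large clump which grazes a small one transfers much more momentum than it loses. We use this to let a vanishing fraction of leaders accelerate the population. That few leaders can guide a large group was observed in the simulations of [8].

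*Proof of Theorem 3.4.* STEP 1: (**Reduction to impulses.**) By Proposition 6.2 we may assume that $\mu_t$ is the law of a network $X=(Q,P)$. Put $G=F(X,\mu_t)$. The flow of $(X,G)$ has zero control. It therefore suffices to approximate this flow in $\mathsf D$ by solutions of (1.1).

Approximate $P_\omega-\int_0^tG_\omega$ in $L^2$ by step functions with the same initial values and with distinct jump times. Then set $G$ to zero near these times. Up to an arbitrarily small $\mathsf D$-error, we may thus assume that $\ddot Q_\omega$ equals $G_\omega$ plus finitely many impulses, near which $G=0$. After small translations the curves are disjoint, by Lemma 2.1.

Consider an impulse $-ve$, with $v>0$ and $|e|=1$, received by $Q_\omega$ at time $t_*$. Introduce a smooth *leader curve* which, near $t_*$, is the straight line through $Q_\omega(t_*)$ with velocity $P_\omega(t_*-)-2ve$. In its frame, the velocity of $Q_\omega$ has to drop from $2ve$ to $ve$. By Lemma 2.1 we can arrange that the leader curves have no other meetings.

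STEP 2: (**The clumps.**) Fix a small $\delta>0$ and put $h_0=\sqrt{1-\delta^6}$, so that $a\le C\delta^6$ on $[h_0,1]$. For each impulse set

$$K=\Big\lceil\frac{v}{\gamma\varepsilon\delta^3}\Big\rceil,\qquad b'=\Big\lfloor\frac{\delta N}K\Big\rfloor,\qquad b=\Big\lceil\frac{N\varepsilon}\delta\Big\rceil.$$

The assumptions give $K\varepsilon\to0$ and $\beta:=b'/b\ge c\delta^5\gamma\to\infty$.

The leader curve carries a rigid train of $K$ clumps of size $b'$, at the offsets $3\varepsilon le+\varepsilon he^\perp$, $0\le l<K$. The parameter $h\in[h_0,1]$ is chosen below. Altogether the leaders form a fraction $O(\delta)$ of the agents.

Divide the other agents into clumps of size $b$, equally among the curves $Q_\omega$. The $o(N)$ agents left over are kept at rest at a distant point. Each curve carries at most $\delta/\varepsilon$ clumps. Before an impulse they form a train in direction $e$ with spacing $8\varepsilon$, hence of length $O(\delta)$.

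STEP 3: (**One impulse.**) Apply zero total force to the followers near $t_*$. In the frame of the leaders, a follower clump passing a leader clump obeys

$$\ddot z=-\gamma\frac{\beta\alpha}{1+\beta\alpha}\dot z,$$

where $\alpha$ is the value of $a_{ij}$ between the two clumps. Passing the whole train reduces its speed by

$$K\gamma\varepsilon\int_{\mathbb R}\frac{\beta\,a(\sqrt{s^2+h^2})}{1+\beta\,a(\sqrt{s^2+h^2})}\,ds.$$

For $h=h_0$ the integral tends to $2\delta^3$, so this expression exceeds $v$ for large $N$. For $h=1$ it vanishes. We choose $h$ so that it equals $v$.

All follower clumps then perform the same motion, with successive delays $4\varepsilon/v$ and speeds between $v$ and $2v$. Their spacing stays at least $4\varepsilon$. Hence each clump interacts with at most one other clump at a time, which justifies the equation above.

The force needed to keep a leader on its course is at most

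$$2v\gamma\,\frac{b\alpha}{b'+b\alpha}\le\frac{2v\gamma\alpha}{\beta}\le C\delta.$$

The passage is completed within time $O(\delta)+o(1)$ of $t_*$. Afterwards the followers have the required velocity and spacing $4\varepsilon$, up to a common displacement $o(1)$.

STEP 4: (**Conclusion.**) Between impulses, remove this displacement and deform the spacing vector smoothly to the one needed next, keeping its length between $4\varepsilon$ and $8\varepsilon$. No interaction occurs, and the total force on the followers is $G+O(\delta)+o(1)$.

The leaders and the leftover agents have total mass $O(\delta)+o(1)$, with bounded states and forces. The $\mathsf D$-distance from the flow of $(X,G)$ is therefore at most $C\sqrt\delta+o(1)$. Letting $\delta\to0$ concludes the proof. $\square$
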